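\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Exp}{\mathbb E}
\newcommand*{\K}{\mathrm K}
\newcommand*{\Cred}{C^*_{\mathrm r}}
\newcommand*{\Cmax}{C^*_{\mathrm{max}}}
\newcommand*{\mured}{\mu_{\mathrm r}}
\newcommand*{\mumax}{\mu_{\mathrm{max}}}
\newcommand*{\Sub}{\Lambda_{\mathrm{sub}}}
\newcommand*{\ima}{\mathrm i}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\pair}[2]{\langle#1,#2\rangle}
\newcommand*{\defeq}{\mathrel{:=}}
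\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Low degree cohomology and the reduced assembly map]
  {Products of low degree cohomology classes\\ and the reduced assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let~$G$ be a countable group.  We show that a $\K$-homology class of
  $BG$ has infinite order in the $\K$-theory of the \emph{reduced} group
  $C^*$-algebra if it is detected by a product of cohomology classes of
  degree at most two and subexponential growth.  Hence the theorem of
  Hanke and Schick on low degree cohomology holds for the reduced
  algebra of any group with subexponential Dehn function.  Some growth
  condition is known to be necessary.  The result comes from a general
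  estimate: if a reduced index vanishes, then almost flat twists have
  exponentially small index.  We also get new cases of the
  zero-in-the-spectrum conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let~$G$ be a countable discrete group.  There are assembly maps
\[
\mumax\colon \K_*(BG)\to\K_*(\Cmax G),
\qquad
\mured\colon \K_*(BG)\to\K_*(\Cred G),
\]
and the second factorises through the first.  We say that a class
$c\in H^*(G;\R)$ \emph{survives in $\Cred G$} if
\begin{equation}  \label{eq:survive}
  \pair{c}{\ch z}\neq0
  \quad\Longrightarrow\quad
  \mured(z)\neq0\ \text{ in }\K_*(\Cred G)\otimes\Q
\end{equation}
for all $z\in\K_0(BG)$ and all $z\in\K_1(BG)$, and similarly for
$\Cmax G$.  Survival in $\Cmax G$ already gives the homotopy invariance
of the higher signature attached to~$c$.  Survival in $\Cred G$ is
stronger.  It is the version that controls the spectrum of elliptic
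operators on $G$-coverings.

The subring of $H^*(G;\R)$ generated in degrees at most two plays a
special role.  The Novikov conjecture holds for it by work of Connes,
Gromov and Moscovici (\cite{CGM2}) and of Mathai (\cite{Mathai}), and
Hanke and Schick proved that it survives in $\Cmax G$ for every
group~$G$ (\cite{HS2}).  The question whether $\Cmax G$ can be replaced
by $\Cred G$ was taken up by Antonini, Buss, Engel and Siebenand, who
reached certain exotic completions between the two (\cite{ABES}).  In
full generality the answer is negative: the recent
preprint~\cite{OpenAI} constructs a finitely generated torsion free
group with a class of degree two that does not survive in $\Cred G$.
The positive results known to us need an analytic or large scale
hypothesis, such as rapid decay (\cite{CM}), a coarse embedding into
Hilbert space (\cite{STY}), or enlargeability (\cite{HKRS}).

The purpose of this article is to show that a growth condition on the
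cohomology classes is enough, with no hypothesis on the group.  A real
$2$-cocycle~$\omega$ assigns an area to each loop in a Cayley graph
of~$G$.  We call~$\omega$ \emph{subexponential} if this area grows
subexponentially with the length of the loop.  We prove that
\emph{every product of classes of degree one and subexponential classes
of degree two survives in $\Cred G$} (Theorem~\ref{the:main}).  The
factors may even have coefficients in $L^\infty(Y)$ for a probability
measure preserving action of~$G$ on~$Y$.

If~$G$ is finitely presented with subexponential Dehn function, then all
classes of degree two are subexponential.  Thus the whole theorem of
Hanke and Schick holds for $\Cred G$ in this case.  This covers, for
instance, all automatic groups.  In the other direction, the class
in~\cite{OpenAI} must grow at least exponentially.

Both~\cite{Mathai} and~\cite{HS2} deform the group algebra by the
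multipliers $\exp(\ima\theta\omega)$.  For the maximal norm, an
invertible element stays invertible for small~$\theta$, so that a
vanishing index stays zero.  For the reduced norm there is no such
principle.  We do not try to keep the spectral gap open.  Instead, we
estimate how much spectrum enters it.  If the deformation is nearly
trivial on balls of radius~$L$, then the part of the spectrum in the gap
has trace at most $Ce^{-cL}$.  This leads to the estimate
\begin{equation}  \label{eq:intro_decay}
  \mured(f_*[D])=0
  \quad\Longrightarrow\quad
  \abs{\ind(D,\pi)}\le Ce^{-cL}
\end{equation}
for all quasi-representations~$\pi$ of~$G$ in finite von Neumann
algebras that are nearly trivial on relations of length~$L$
(Theorem~\ref{the:decay}).  For a subexponential cocycle, the right hand
side is smaller than any power of~$\theta$.  The left hand side is the
absolute value of a polynomial in~$\theta$, which must therefore vanish.

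Several ingredients are borrowed.  Twisting by almost flat bundles goes
back to~\cite{CGM1}.  The formula that expresses the twisted index
through a quasi-representation is due to Connes, Gromov and Moscovici
and, for tracial algebras, to Dadarlat (\cite{Dadarlat}); we prove the
version we need by the method of~\cite{HS1}.  The trace of a polynomial
in a group ring element only depends on a ball around the identity.
This is the starting point of L\"uck's approximation theorem
(\cite{Lueck}).  That a spectral gap gives exponential estimates by
polynomial approximation is familiar from~\cite{DMS}.

The main geometric application concerns the question whether zero lies
in the spectrum of the Laplacian on the $L^2$-forms of a covering space
(see~\cite{Lott}).  Gromov showed that this is so if the top power of a
closed $2$-form is non-zero in cohomology and the lift of the form has a
\emph{bounded} primitive (\cite{Gromov}).  We replace boundedness by
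subexponential growth.  For arbitrary growth, we bound the spectral gap
in terms of the exponential growth rate (Theorem~\ref{the:gap}).

Our results stop short of the rational injectivity of~$\mured$ for
groups with subexponential Dehn function, because the method only
handles classes that are detected by almost flat bundles at a sufficient
rate.  We obtain rational injectivity when the cohomology of such a
group is generated in degrees at most two.  We also do not decide which
classes of exponential growth survive.

\section{Quasi-representations, almost flat bundles, and the assembly map}
\label{sec:quasi}

We write~$\lambda$ for the left regular representation of~$G$ and $LG$
for the group von Neumann algebra.  A \emph{tracial algebra} is a von
Neumann algebra~$N$ with a faithful normal tracial state~$\tr$.  We let
$\Tr$ be the unnormalised extension of~$\tr$ to matrices, so that
$\Tr(1_n)=n$.  The characteristic function of $I\subseteq\R$ is
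denoted~$\chi_I$, and $\chi_+\defeq\chi_{(0,\infty)}$.  The
$\K$-homology of $BG$ is taken with compact supports.

\subsection{Flatness at a given scale}
\label{sec:flat}

A \emph{window} is a finite subset $S\subseteq G$ with $1\in S=S^{-1}$.

\begin{defn}  \label{def:flat}
  Let~$S$ be a window, $L\ge3$ an integer and $\eta>0$.  A map~$\pi$
  from~$G$ to the unitary group of a unital $C^*$-algebra~$B$ is called
  \emph{$(S,L,\eta)$-flat} if
  \[
  \norm{\pi(s_1)\pi(s_2)\dotsm\pi(s_k)-1}\le\eta
  \]
  for all $k\le L$ and all $s_1,\dots,s_k\in S$ with $s_1\dotsm s_k=1$.
\end{defn}

Let $\bar\pi(g)\defeq\frac12\bigl(\pi(g)+\pi(g^{-1})^*\bigr)$.
Relations of length two and three show that
\begin{equation}  \label{eq:flat_consequences}
  \norm{\bar\pi(s)-\pi(s)}\le\eta/2,
  \qquad
  \norm{\pi(s)\pi(t)-\pi(st)}\le2\eta
\end{equation}
whenever $s,t,st\in S$.  Let $a=\sum a_g\,g$ be a self-adjoint finite
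sum with coefficients in some $C^*$-algebra.  We put
\[
\norm{a}_1\defeq\sum\norm{a_g},
\qquad
a[\pi]\defeq\sum a_g\otimes\bar\pi(g).
\]
Then $a[\pi]$ is self-adjoint, depends $\R$-linearly on~$a$, and
satisfies $\norm{a[\pi]}\le\norm{a}_1$.

If~$\pi$ takes values in a tracial algebra~$N$, then $\pi\otimes\lambda$
takes values in the tracial algebra $N\mathbin{\bar\otimes}LG$.  It is
$(S,L,\eta)$-flat if~$\pi$ is.

\subsection{Twisted indices}
\label{sec:twisted}

Let~$M$ be a closed manifold, $f\colon M\to BG$ a continuous map,
and~$D$ a $\Z/2$-graded Dirac type operator on~$M$.  Every element of
$\K_0(BG)$ has the form $f_*[D]$ (see~\cite{BHS}).  For each unital
$C^*$-algebra~$B$ there is an index pairing
\[
\K_0(C(M)\otimes B)\to\K_0(B),\qquad x\mapsto\pair{x}{D},
\]
which is natural in~$B$.

Suppose that~$B$ has a tracial state, and let~$p$ be a smooth function
from~$M$ to the projections in $\Mat_m(B)$.  Its range is a bundle of
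Hilbert $B$-modules.  If~$R$ is the curvature of a connection on this
bundle, then $\Tr\exp(\ima R/2\pi)$ is a closed form.  Its cohomology
class $\ch(p)$ only depends on the $\K$-theory class of~$p$.  We use the
index theorem in the form proved by Schick (\cite{Schick}):
\begin{equation}  \label{eq:index_theorem}
  \Tr\pair{[p]}{D}=\pair{\ch(p)}{\ch(D)},
\end{equation}
where $\ch(D)\in H_{\mathrm{ev}}(M;\Q)$ is the homological Chern
character of~$D$.

Choose a good open cover $U_1,\dots,U_m$ of~$M$ and smooth functions
$\phi_i\ge0$ with compact support in~$U_i$ and $\sum\phi_i^2=1$.  The
$G$-covering classified by~$f$ has constant transition functions
$g_{ij}\in G$, with $g_{ij}g_{jk}=g_{ik}$ if
$U_i\cap U_j\cap U_k\neq\emptyset$.  Put $g_{ij}\defeq1$ if
$U_i\cap U_j=\emptyset$.  The matrix
\[
e\defeq(\phi_i\phi_j\,g_{ij})_{i,j}\in\Mat_m(C(M))\otimes\C[G]
\]
is the Mishchenko projection.  By definition,
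$\mumax(f_*[D])=\pair{[e]}{D}$ for $B=\Cmax G$, and likewise
for~$\mured$.

Let~$\pi$ be $(S,3,\eta)$-flat, where~$S$ contains all~$g_{ij}$ and
$\eta\le1/32$.  \emph{We assume these two conditions on $S$ and~$\eta$
whenever $M$ and~$f$ are given.}  By~\eqref{eq:flat_consequences}, the
$(i,k)$-entry of $e[\pi]^2-e[\pi]$ has norm at most $4\eta\phi_i\phi_k$
at each point of~$M$.  Hence $\norm{e[\pi]^2-e[\pi]}\le4\eta\le1/8$, and
\[
p_\pi\defeq\chi_{(1/2,\infty)}(e[\pi])
\]
is a smooth projection.  Its range is the almost flat bundle associated
to~$\pi$.

\begin{defn}  \label{def:twisted_index}
  If~$\pi$ takes values in a tracial algebra, then the \emph{twisted
  index} of~$D$ is the real number
  $\ind(D,\pi)\defeq\Tr\pair{[p_\pi]}{D}$.
\end{defn}

The next lemma is a form of Atiyah's $L^2$-index theorem.

\begin{lemma}  \label{lem:atiyah}
  We have $\ind(D,\pi\otimes\lambda)=\ind(D,\pi)$.
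\end{lemma}

\begin{proof}
  Let~$d_k$ be the diagonal unitary matrix with entries
  $1\otimes\lambda(g_{ik})$, $i=1,\dots,m$.  If $x\in U_k$ and
  $\phi_i(x)\phi_j(x)\neq0$, then $g_{ij}=g_{ik}g_{jk}^{-1}$.  Therefore,
  $e[\pi\otimes\lambda]=d_k(e[\pi]\otimes1)d_k^*$ on~$U_k$, and the same
  relation holds between $p_{\pi\otimes\lambda}$ and $p_\pi\otimes1$.
  Since~$d_k$ is constant, the forms $\Tr\bigl(p\,(dp)^{2j}\bigr)$ agree
  for these two projections.  These forms compute the Chern character,
  so that the assertion follows from~\eqref{eq:index_theorem}.
\end{proof}

\subsection{Twisted indices and finite matrices}
\label{sec:finite_matrices}

Since $\C[G]$ is dense in $\Cmax G$, we may write
\begin{equation}  \label{eq:representative}
  \mumax(f_*[D])=[\chi_+(a)]-r[1]
\end{equation}
with an integer $r\ge0$ and a self-adjoint element $a\in\Mat_n(\C[G])$
that is invertible in $\Mat_n(\Cmax G)$.

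\begin{lemma}[compare \cite{CGM1,Dadarlat,HS1}]  \label{lem:comparison}
  There are a window~$S$ and $\eta>0$ with the following property.
  If~$\rho$ is an $(S,3,\eta)$-flat map with values in any unital
  $C^*$-algebra~$B$, then $a[\rho]$ is invertible and
  \[
  \pair{[p_\rho]}{D}=[\chi_+(a[\rho])]-r[1]\qquad\text{in }\K_0(B).
  \]
\end{lemma}

\begin{proof}
  Suppose not.  Then the conclusion fails for a sequence of
  $(S_j,3,\eta_j)$-flat maps~$\rho_j$ with values in algebras~$B_j$,
  where the windows~$S_j$ increase to~$G$ and $\eta_j\to0$.  Let
  $B\defeq\prod B_j$ and $Q\defeq B/\bigoplus B_j$, and let
  $\rho\defeq(\rho_j)\colon G\to B$.  By~\eqref{eq:flat_consequences},
  $\rho$ becomes a unitary representation in~$Q$.  It extends to a
  $*$-homomorphism $\Cmax G\to Q$.

  The image of $a[\rho]$ in $\Mat_n(Q)$ is the image of~$a$ and hence
  invertible.  After discarding finitely many indices, we may assume
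  that $a[\rho]$ is invertible in $\Mat_n(B)$ and that~$p_\rho$ is
  defined.  Consider
  \[
  y\defeq\pair{[p_\rho]}{D}-[\chi_+(a[\rho])]+r[1]\in\K_0(B).
  \]
  The image of~$y$ in $\K_0(Q)$ vanishes by~\eqref{eq:representative}
  and naturality.  Thus~$y$ comes from
  $\K_0(\bigoplus B_j)=\bigoplus\K_0(B_j)$, and its image in
  $\K_0(B_j)$ vanishes for large~$j$.  This contradicts the choice
  of~$\rho_j$.
\end{proof}

\section{Exponential decay of twisted indices}
\label{sec:decay}

The following estimate is the source of all our results on~$\mured$.

\begin{thm}  \label{the:decay}
  Let $M$, $f$ and~$D$ be as in Section~\ref{sec:twisted}, and suppose
  that $\mured(f_*[D])$ has finite order in $\K_0(\Cred G)$.  Then there
  are a window~$S$ and constants $\eta,c,C>0$ such that
  \[
  \abs{\ind(D,\pi)}\le Ce^{-cL}
  \]
  for all $L\ge3$ and all $(S,L,\eta)$-flat maps~$\pi$ with values in a
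  tracial algebra.
\end{thm}

Notice that~$\eta$ does not depend on~$L$.  For matrix algebras,
$\ind(D,\pi)$ is an integer divided by the size of the matrices.  Hence
the theorem has the following consequence.

\begin{cor}  \label{cor:dimension}
  In the situation of Theorem~\ref{the:decay}, any $(S,L,\eta)$-flat map
  $\pi\colon G\to\mathrm U(d)$ with $\ind(D,\pi)\neq0$ has
  $d\ge C^{-1}e^{cL}$.
\end{cor}

The proof of the theorem occupies the rest of this section.

\subsection{The amount of spectrum in the gap}
\label{sec:spectrum_in_gap}

\begin{lemma}  \label{lem:local_gap}
  Let $a\in\Mat_n(\C[G])$ be self-adjoint and supported in a window~$S$.
  Suppose that $\norm{a}_1\le R$ and that the spectrum of~$a$ in
  $\Mat_n(\Cred G)$ does not meet $(-1,1)$.  Let~$\pi$ be an
  $(S,L,\eta)$-flat map with values in a tracial algebra~$N$, where
  $\eta\le1/(12R)$.  Then
  \[
  \Tr\chi_{[-1/2,1/2]}(a[\pi\otimes\lambda])
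  \le n\,q^{2\lfloor(L-1)/4\rfloor},
  \qquad
  q\defeq\frac{16(R+1)^2-9}{16(R+1)^2-4}<1.
  \]
\end{lemma}

\begin{proof}
  Let $k\defeq\lfloor(L-1)/4\rfloor$.  There is nothing to prove if
  $k=0$.  We represent
  \[
  b\defeq a[\pi\otimes\lambda]
  =\sum_{s\in S}a_s\otimes\bar\pi(s)\otimes\lambda(s)
  \]
  on $\C^n\otimes L^2(N)\otimes\ell^2G$.  Let
  $\xi_i\defeq e_i\otimes1\otimes\delta_1$ for $i=1,\dots,n$.  Then
  $\Tr(x)=\sum_i\pair{x\xi_i}{\xi_i}$ for all
  $x\in\Mat_n(N\mathbin{\bar\otimes}LG)$.

  We first trivialise~$\pi$ on the ball $X\defeq S^{2k}$.  Write each
  $x\in X$ as a word $t_1\dotsm t_l$ in~$S$ with $l\le2k$, using the
  empty word for $x=1$, and put $u_x\defeq\pi(t_1)\dotsm\pi(t_l)$.  Put
  $u_x\defeq1$ for $x\notin X$.  Suppose that $s\in S$ and $x,sx\in X$.
  Let $t_1\dotsm t_l$ be the word chosen for~$sx$, and let
  $v\defeq\pi(t_l^{-1})\dotsm\pi(t_1^{-1})$.  Both $vu_{sx}$ and
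  $v\pi(s)u_x$ come from relations of length at most $4k+1\le L$.  Hence
  both are within~$\eta$ of~$1$.  Together
  with~\eqref{eq:flat_consequences}, this gives
  \begin{equation}  \label{eq:gauge}
    \norm{u_{sx}^*\bar\pi(s)u_x-1}\le3\eta.
  \end{equation}

  Let~$U$ be the unitary that acts by $1\otimes u_x$ on
  $\C^n\otimes L^2(N)\otimes\delta_x$, and let~$P$ be the projection
  onto the vectors supported in~$X$.  Let
  $b_0\defeq\sum a_s\otimes1\otimes\lambda(s)$ and
  \[
  b'\defeq b_0+P(U^*bU-b_0)P.
  \]
  The contribution of a single $s\in S$ to $P(U^*bU-b_0)P$ is a weighted
  partial permutation of the summands indexed by~$X$.  Its norm is at
  most $3\eta\norm{a_s}$ by~\eqref{eq:gauge}.  Thus
  $\norm{b'-b_0}\le3\eta R\le1/4$.  The operator~$b_0$ is a multiple of
  the regular representation of~$a$, so that its spectrum does not meet
  $(-1,1)$.  It follows that
  \begin{equation}  \label{eq:spectrum_b_prime}
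    \spec(b')\subseteq\{t\in\R\mid 3/4\le\abs{t}\le R+1\}.
  \end{equation}

  The operators $b'$ and $U^*bU$ agree on vectors supported in~$S^j$ for
  $j<2k$, and they map these to vectors supported in~$S^{j+1}$.  Since
  $U\xi_i=\xi_i$, we get $U^*F(b)\xi_i=F(b')\xi_i$ for every
  polynomial~$F$ of degree at most~$2k$.  We take
  $F(t)\defeq\bigl(1-t^2/(R+1)^2\bigr)^k$.
  By~\eqref{eq:spectrum_b_prime},
  \[
  \Tr\bigl(F(b)^2\bigr)=\sum_{i=1}^n\norm{F(b')\xi_i}^2
  \le n\Bigl(1-\frac{9}{16(R+1)^2}\Bigr)^{2k}.
  \]
  On the other hand,
  \[
  F^2\ge\Bigl(1-\frac{1}{4(R+1)^2}\Bigr)^{2k}\chi_{[-1/2,1/2]}
  \]
  as functions on~$\R$.  These two inequalities yield the assertion.
\end{proof}

\subsection{Homotopies with little spectrum in the gap}
\label{sec:homotopies}

For a self-adjoint matrix~$b$ over a tracial algebra, let
$\nu(b)\defeq\Tr\chi_+(b)$.  The following is a standard min-max
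estimate.

\begin{lemma}  \label{lem:minmax}
  Let $b$ and~$b'$ be self-adjoint $n\times n$ matrices over a tracial
  algebra with $\norm{b-b'}\le1/2$.  Then
  $\abs{\nu(b)-\nu(b')}\le\Tr\chi_{[-1/2,1/2]}(b)$.
\end{lemma}

\begin{proof}
  A unit vector~$\xi$ in the range of $\chi_{(1/2,\infty)}(b)$ satisfies
  $\pair{b\xi}{\xi}>1/2$ and hence $\pair{b'\xi}{\xi}>0$.  Therefore, the
  projections $\chi_{(1/2,\infty)}(b)$ and $1-\chi_+(b')$ have trivial
  intersection, and the sum of their traces is at most~$n$.  The same
  holds for $\chi_{(-\infty,-1/2)}(b)$ and $\chi_+(b')$.  Thus
  \[
  \Tr\chi_{(1/2,\infty)}(b)\le\nu(b')\le\Tr\chi_{[-1/2,\infty)}(b).
  \]
  The number $\nu(b)$ lies in the same interval.
\end{proof}

\begin{prop}  \label{pro:homotopy}
  Let $a\in\Mat_n(\C[G])$ be self-adjoint and invertible in
  $\Mat_n(\Cred G)$, and suppose that $[\chi_+(a)]=r[1]$ in
  $\K_0(\Cred G)$ for an integer $r\ge0$.  Then there are a window~$S$
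  and $\eta,c,C>0$ such that
  \[
  \abs{\nu(a[\pi\otimes\lambda])-r}\le Ce^{-cL}
  \]
  for all $L\ge3$ and all $(S,L,\eta)$-flat maps~$\pi$ with values in a
  tracial algebra.
\end{prop}

\begin{proof}
  We choose $\eta<1$.  Then $\bar\pi(1)$ is positive and invertible.
  Hence replacing~$a$ by $a\oplus1_k\oplus(-1_l)$ raises both~$r$ and
  $\nu(a[\pi\otimes\lambda])$ by~$k$.  After such a replacement, $a$ is
  connected to $1_r\oplus(-1_{n-r})$ by a path of invertible
  self-adjoint elements in $\Mat_n(\Cred G)$.  By density, we may take
  this path to be piecewise linear with vertices in $\Mat_n(\C[G])$.

  Multiplication by a positive constant does not affect~$\nu$.  Thus we
  may scale the path so that no element on it has spectrum in $(-1,1)$.
  Then we subdivide it so that its vertices $a_0,\dots,a_J$ satisfy
  $\norm{a_j-a_{j+1}}_1\le1/2$.  Choose a window~$S$ that contains the
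  supports of all~$a_j$, and let $R\defeq\max\norm{a_j}_1$ and
  $\eta\defeq1/(12R)$.  Lemmas \ref{lem:local_gap} and~\ref{lem:minmax}
  give
  \[
  \abs{\nu(a_j[\pi\otimes\lambda])-\nu(a_{j+1}[\pi\otimes\lambda])}
  \le n\,q^{2\lfloor(L-1)/4\rfloor}
  \]
  for $0\le j<J$.  Since
  $\nu(a_0[\pi\otimes\lambda])=\nu(a[\pi\otimes\lambda])$ and
  $\nu(a_J[\pi\otimes\lambda])=r$, summing over~$j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:decay}]
  Replacing~$D$ by a direct sum of copies of itself, we may assume that
  $\mured(f_*[D])=0$.  Choose $a$ and~$r$ as
  in~\eqref{eq:representative}.  Then~$a$ satisfies the hypotheses of
  Proposition~\ref{pro:homotopy}.  Take~$S$ large enough and~$\eta$
  small enough for both this proposition and
  Lemma~\ref{lem:comparison}.  Lemma~\ref{lem:atiyah} and
  Lemma~\ref{lem:comparison} with $\rho=\pi\otimes\lambda$ yield
  \[
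  \ind(D,\pi)=\ind(D,\pi\otimes\lambda)=\nu(a[\pi\otimes\lambda])-r.
  \]
  Now the estimate follows from Proposition~\ref{pro:homotopy}.
\end{proof}

\section{Cohomology classes of subexponential growth}
\label{sec:low_degree}

Let~$G$ act on a standard probability space~$Y$, preserving the measure,
and let $V\defeq L^\infty(Y,\R)$.  Pointwise multiplication makes
$H^*(G;V)$ a graded commutative ring.  Integration over~$Y$ induces a
map $\Exp\colon H^*(G;V)\to H^*(G;\R)$.  The most important case is
where~$Y$ is a point; then $V=\R$ and $\Exp$ is the identity.  All
cocycles are normalised.

\subsection{The growth of a class of degree two}
\label{sec:growth}

Let $\omega\colon G\times G\to V$ be a $2$-cocycle.  The \emph{area} of
a relation $s_1\dotsm s_k=1$ is
\[
A_\omega(s_1,\dots,s_k)\defeq
\sum_{j=2}^k\omega(s_1\dotsm s_{j-1},s_j)\in V.
\]
For a window~$S$, let
\[
h_{\omega,S}(L)\defeq L+\max\bigl\{\norm{A_\omega(s_1,\dots,s_k)}_\infty
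\bigm| k\le L,\ s_j\in S,\ s_1\dotsm s_k=1\bigr\}.
\]
Adding the coboundary of $b\colon G\to V$ to~$\omega$ changes the area
by a sum of translates of $b(s_1),\dots,b(s_k)$.  Hence it changes
$h_{\omega,S}$ at most by a bounded factor, and the following definition
only depends on the cohomology class.

\begin{defn}  \label{def:subexponential}
  We call $\omega\in H^2(G;V)$ \emph{subexponential} if
  $\lim_{L\to\infty}L^{-1}\log h_{\omega,S}(L)=0$ for every window~$S$.
  We let $\Sub^*(G)\subseteq H^*(G;\R)$ be the linear span of all
  classes
  \[
  \Exp(\alpha_1\dotsm\alpha_j\,\omega_1\dotsm\omega_k),
  \]
  where~$Y$ is arbitrary, $j,k\ge0$, $\alpha_i\in H^1(G;V)$, and the
  classes $\omega_i\in H^2(G;V)$ are subexponential.
\end{defn}

Subexponential classes form a vector space, and they pull back to
subexponential classes under group homomorphisms.  Bounded classes are
subexponential.  So is the product of $\alpha\in H^1(G;V)$ and
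$t\in H^1(G;\R)$: it is represented by $(g,h)\mapsto\alpha(g)t(h)$, and
its areas grow at most quadratically.

\begin{lemma}  \label{lem:dehn}
  Let~$G$ be finitely presented with Dehn function~$\delta$.  For each
  $\omega\in H^2(G;V)$ and each window~$S$, there is an integer $C\ge1$
  with $h_{\omega,S}(L)\le C\bigl(L+\delta(CL)\bigr)$ for all~$L$.
\end{lemma}

\begin{proof}
  The cocycle defines an extension $V\to E\to G$ with a section
  $g\mapsto\hat g$ such that $A_\omega(s_1,\dots,s_k)=\hat s_1\dotsm\hat
  s_k$.  Let~$F$ be the free group on the generators of the
  presentation, and lift $F\to G$ to a homomorphism
  $\psi\colon F\to E$.  For $s\in S$, choose $w_s\in F$
  representing~$s$, and write $\hat s=v_s\psi(w_s)$ with $v_s\in V$.
  Then $A_\omega(s_1,\dots,s_k)$ is the sum of
  $\psi(w_{s_1}\dotsm w_{s_k})$ and of translates of
  $v_{s_1},\dots,v_{s_k}$.  If $k\le L$ and~$C$ bounds the lengths of
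  the words~$w_s$, then $w_{s_1}\dotsm w_{s_k}$ is a product of at most
  $\delta(CL)$ conjugates of relators and their inverses.  The image of
  each factor under~$\psi$ is a translate of one of finitely many
  elements of~$V$.  Since~$G$ acts isometrically on~$V$, the estimate
  follows after enlarging~$C$.
\end{proof}

\subsection{The almost flat bundles attached to a cocycle}
\label{sec:flux}

For $\theta\in\R$, let~$N_\theta$ be the twisted von Neumann crossed
product generated by $L^\infty(Y)$ and unitaries $\pi_\theta(g)$ with
\[
\pi_\theta(g)F\pi_\theta(g)^*=g\cdot F,
\qquad
\pi_\theta(g)\pi_\theta(h)=e^{\ima\theta\omega(g,h)}\pi_\theta(gh).
\]
It is a tracial algebra whose trace restricts to the integral on
$L^\infty(Y)$.  If $s_1\dotsm s_k=1$, then
$\pi_\theta(s_1)\dotsm\pi_\theta(s_k)
=\exp\bigl(\ima\theta A_\omega(s_1,\dots,s_k)\bigr)$.  Consequently,
\begin{equation}  \label{eq:flux_flat}
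  \text{$\pi_\theta$ is $(S,L,\eta)$-flat if
    $\abs{\theta}\le\eta/h_{\omega,S}(L)$.}
\end{equation}

For $V=\R$, the next lemma is the computation behind \cite{Mathai}
and~\cite{HS2}.  The sign in it depends only on conventions and does not
matter.

\begin{lemma}  \label{lem:flux_index}
  Let $M$, $f$ and~$D$ be as in Section~\ref{sec:twisted}, and let
  $z\defeq f_*[D]$.  For all sufficiently small~$\theta$,
  \[
  \ind(D,\pi_\theta)=\sum_{k\ge0}\frac1{k!}
  \Bigl(\frac{\pm\theta}{2\pi}\Bigr)^k\pair{\Exp(\omega^k)}{\ch z}.
  \]
  The sum on the right is finite.
\end{lemma}

\begin{proof}
  The class $f^*\omega$ has coefficients in the flat bundle with
  fibre~$V$.  It is represented by the \v{C}ech cocycle
  $c_{ijk}\defeq\omega(g_{ij},g_{jk})$, which satisfies
  $g_{li}\cdot c_{ijk}=c_{lij}+c_{ljk}-c_{lik}$.  Define $V$-valued
  functions on $U_i\cap U_j$ and $V$-valued $1$-forms on~$U_i$ by
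  \[
  b_{ij}\defeq\sum_l\phi_l^2\,g_{il}\cdot c_{lij},
  \qquad
  \beta_i\defeq\sum_l\phi_l^2\,g_{il}\cdot db_{li}.
  \]
  Then
  \[
  b_{ij}+g_{ij}\cdot b_{jk}-b_{ik}=c_{ijk},
  \qquad
  g_{ij}\cdot\beta_j-\beta_i=db_{ij}.
  \]
  Thus the forms $d\beta_i$ fit together to a closed $2$-form~$\Omega$
  with values in the flat bundle, and~$\Omega$ represents
  $\pm f^*\omega$ under the \v{C}ech--de Rham isomorphism.

  The first identity says that the unitaries
  $v_{ij}\defeq e^{-\ima\theta b_{ij}}\pi_\theta(g_{ij})$ satisfy
  $v_{ij}v_{jk}=v_{ik}$.  Hence $p\defeq(\phi_i\phi_jv_{ij})$ is a
  projection whose range has fibre~$N_\theta$ and transition
  functions~$v_{ij}$.  The second identity says that the operators
  $d-\ima\theta\beta_i$ define a connection on this bundle.  Its
  curvature is $-\ima\theta\Omega$ because $L^\infty(Y)$ is commutative.
  Therefore, $\ch(p)$ is the class of $\Exp\exp(\theta\Omega/2\pi)$.

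  Finally, $\norm{p-e[\pi_\theta]}=O(\abs\theta)$ because the
  functions~$b_{ij}$ are bounded.  Thus $[p]=[p_{\pi_\theta}]$ for
  small~$\theta$, and we may apply~\eqref{eq:index_theorem}.
\end{proof}

\subsection{Survival in the reduced algebra}
\label{sec:survival}

We first treat powers of a single class.  In this case, it is enough
that the growth be subexponential along some sequence of scales.

\begin{thm}  \label{the:powers}
  Let $\omega\in H^2(G;V)$ and $z\in\K_0(BG)$.  Suppose that $\mured(z)$
  has finite order and that $\pair{\Exp(\omega^k)}{\ch z}\neq0$ for some
  $k\ge1$.  Then there is a window~$S$ with
  \[
  \liminf_{L\to\infty}\frac{\log h_{\omega,S}(L)}{L}>0.
  \]
\end{thm}

\begin{proof}
  Write $z=f_*[D]$, and choose $S,\eta,c,C$ as in
  Theorem~\ref{the:decay}.  Let $P(\theta)$ be the polynomial in
  Lemma~\ref{lem:flux_index}.  It vanishes at~$0$ to order at most~$k$.
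  Hence there is $c'>0$ with $\abs{P(\theta)}\ge c'\theta^k$ for all
  small $\theta>0$.  The numbers $\theta_L\defeq\eta/h_{\omega,S}(L)$
  tend to~$0$, and $\pi_{\theta_L}$ is $(S,L,\eta)$-flat
  by~\eqref{eq:flux_flat}.  For large~$L$, we obtain
  \[
  c'\eta^k\,h_{\omega,S}(L)^{-k}
  \le\abs{P(\theta_L)}=\abs{\ind(D,\pi_{\theta_L})}\le Ce^{-cL}.
  \]
  Thus the lower limit is at least $c/k$.
\end{proof}

\begin{thm}  \label{the:main}
  Let~$G$ be any countable group.  Then every class in $\Sub^*(G)$
  survives in $\Cred G$.  In particular, this holds for the subring of
  $H^*(G;\R)$ generated by $H^1(G;\R)$ and the subexponential classes in
  $H^2(G;\R)$.
\end{thm}

\begin{proof}
  Let $z\in\K_\epsilon(BG)$ for $\epsilon\in\Z/2$, and suppose that
  $\mured(z)$ has finite order.  We must show that $\ch z$ pairs
  trivially with each class
  $c=\Exp(\alpha_1\dotsm\alpha_j\,\omega_1\dotsm\omega_k)$ as in
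  Definition~\ref{def:subexponential}.  This is clear unless
  $j\equiv\epsilon\bmod2$.

  Suppose first that $j=0$.  If $k=0$ as well, the assertion is
  Atiyah's $L^2$-index theorem, that is, Lemma~\ref{lem:atiyah} for the
  trivial representation.  If $k\ge1$, then polarisation expresses
  $\omega_1\dotsm\omega_k$ as a linear combination of $k$th powers of
  subexponential classes.  Now apply Theorem~\ref{the:powers}.

  In general, let $G'\defeq G\times\Z^j$, acting on~$Y$ through~$G$.
  Let $t_1,\dots,t_j$ be the standard basis of $H^1(\Z^j;\R)$, and let
  $z'\defeq z\times[\T^j]\in\K_0(BG')$.  The assembly map is compatible
  with exterior products, so that $\mured(z')$ has finite order.  The
  classes $\alpha_it_i$ and the pull-backs of the~$\omega_i$ are
  subexponential classes of degree two for~$G'$.  By the first case,
  \[
  0=\bigl\langle\Exp\bigl((\alpha_1t_1)\dotsm(\alpha_jt_j)\,
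  \omega_1\dotsm\omega_k\bigr),\ch z'\bigr\rangle
  =\pm\pair{c}{\ch z}.\qedhere
  \]
\end{proof}

\begin{cor}  \label{cor:dehn}
  Let~$G$ be a finitely presented group whose Dehn function~$\delta$
  satisfies $\lim_{L\to\infty}L^{-1}\log(1+\delta(L))=0$.  Then the
  subring of $H^*(G;\R)$ generated in degrees at most two survives in
  $\Cred G$.  If this subring is all of $H^*(G;\R)$, then
  $\mured\colon\K_*(BG)\to\K_*(\Cred G)$ is rationally injective.
\end{cor}

\begin{proof}
  The first assertion follows from Lemma~\ref{lem:dehn} and
  Theorem~\ref{the:main}.  For the second, recall that the Chern
  character is rationally injective and that $H^*(G;\R)$ separates the
  points of $H_*(G;\Q)$.
\end{proof}

\section{The spectrum of covering spaces}
\label{sec:spectrum}

\subsection{Zero in the spectrum}
\label{sec:zero}

\begin{cor}  \label{cor:zero}
  Let~$M$ be a closed oriented Riemannian manifold of dimension~$d$, and
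  let $\widetilde M\to M$ be the $G$-covering classified by
  $f\colon M\to BG$.  Suppose that $\pair{f^*c}{[M]}\neq0$ for some
  $c\in\Sub^d(G)$.  Then zero belongs to the spectrum of the Laplacian
  on the $L^2$-forms on~$\widetilde M$.
\end{cor}

\begin{proof}
  If~$d$ is odd, we pass to $M\times\T$ and $G\times\Z$.  This preserves
  the hypothesis and does not lower the bottom of the spectrum.  Thus we
  may assume that~$d$ is even.  Let~$D$ be the signature operator.  The
  component of $\ch(D)$ in degree~$d$ is a non-zero multiple of~$[M]$.
  Hence $\mured(f_*[D])\neq0$ by Theorem~\ref{the:main}.  Since the
  regular representation is faithful on $\Cred G$, the lift of~$D$
  to~$\widetilde M$ is not invertible.  Its square is the Laplacian.
\end{proof}

For example, the zero-in-the-spectrum conjecture holds for every closed
aspherical symplectic manifold whose fundamental group has
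subexponential Dehn function.

\subsection{An upper bound for the spectral gap}
\label{sec:gap}

For a Dirac operator, we can replace the polynomial in
Lemma~\ref{lem:local_gap} by a function of exponential type and use
finite propagation speed as in~\cite{CGT}.  This gives an explicit
constant and needs no assumption on the growth.

Let~$M$ be a closed connected Riemannian manifold of even dimension with
universal covering~$\widetilde M$, and fix $x_0\in\widetilde M$.
Let~$\Omega$ be a closed real $2$-form on~$M$ whose
lift~$\widetilde\Omega$ is exact.  We define
\[
h(L)\defeq L+\inf_{d\alpha=\widetilde\Omega}\
\sup_{x\in B(x_0,L)}\abs{\alpha(x)},
\qquad
\kappa(\Omega)\defeq\liminf_{L\to\infty}\frac{\log h(L)}{L}\in[0,\infty],
\]
where~$\alpha$ runs through the smooth primitives
of~$\widetilde\Omega$ on~$\widetilde M$.

\begin{thm}  \label{the:gap}
  Let~$D$ be the Dirac operator of a graded Clifford module bundle
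  on~$M$, and let~$\widetilde D$ be its lift to~$\widetilde M$.  If
  $\pair{[\Omega]^k}{\ch(D)}\neq0$ for some $k\ge1$, then
  \[
  \dist\bigl(0,\spec\widetilde D\bigr)\le\frac{k\,\kappa(\Omega)}{2}.
  \]
  In particular, if $\dim M=2n$ and $\int_M\Omega^n\neq0$ for some
  orientation of~$M$, then the bottom of the spectrum of the Laplacian
  on the $L^2$-forms on~$\widetilde M$ is at most
  $n^2\kappa(\Omega)^2/4$.
\end{thm}

\begin{proof}
  For a primitive~$\alpha$ and $\theta\in\R$, let
  $D_\theta\defeq\widetilde D+\ima\theta\,c(\alpha)$, where~$c$ denotes
  Clifford multiplication.  Let~$\Pi_\theta$ be the projection onto the
  $L^2$-kernel of~$D_\theta$.  Since~$\widetilde M$ is simply connected,
  a change of primitive conjugates~$D_\theta$ by a function of absolute
  value~$1$.  Let~$F$ be a bounded fundamental domain.  The twisted
  $L^2$-index theorem (\cite[Section~2.3]{Gromov}, see
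  also~\cite{Mathai}) states that the integral over~$F$ of the
  supertrace of $\Pi_\theta(x,x)$ is the polynomial
  \[
  P(\theta)\defeq\pair{\exp(\pm\theta[\Omega]/2\pi)}{\ch(D)}.
  \]

  Choose~$r$ so that the ball $B\defeq B(x_0,r)$ contains the
  $1$-neighbourhood of~$F$.  Interior elliptic estimates, applied with a
  fixed primitive, give $\sup_F\abs\xi\le C_1\norm{\xi}_{L^2(B)}$ for
  all $\xi\in\ker D_\theta$ and $\abs\theta\le1$.  This inequality does
  not depend on the primitive.  It implies
  $\norm{\Pi_\theta(x,x)}\le C_1^2\norm{\Pi_\theta\chi_B}^2$ for
  $x\in F$.  Hence there is a constant~$C_2$ with
  \begin{equation}  \label{eq:index_vs_norm}
    \abs{P(\theta)}\le C_2\norm{\Pi_\theta\chi_B}^2
    \qquad\text{for }\abs\theta\le1.
  \end{equation}

  Suppose that $g\defeq\dist(0,\spec\widetilde D)$ is positive, and fix
  $a\in(0,g)$.  For large~$L$, let $L'\defeq L+r+3$ and
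  $\theta\defeq(g-a)/h(L')$.  Choose a primitive~$\alpha$ with
  $\abs\alpha\le h(L')$ on $B(x_0,L')$.  Choose a smooth function
  $\phi\colon\widetilde M\to[0,1]$ that is supported in $B(x_0,L')$ and
  equal to~$1$ on $B(x_0,L'-1)$.  The operator
  $D'\defeq\widetilde D+\ima\theta\,c(\phi\alpha)$ differs
  from~$\widetilde D$ by at most $g-a$ in norm, so that its spectrum
  does not meet $(-a,a)$.

  Let~$\psi$ be a Schwartz function with $\psi(0)=1$ and
  $\abs\psi\le1$ whose Fourier transform is supported in $[-1,1]$.  Let
  \[
  u(t)\defeq\psi(t)\,\frac{\cos\bigl(L\sqrt{t^2-a^2}\bigr)}{\cosh(La)}.
  \]
  This is an entire function of exponential type at most $L+1$ that
  decays rapidly on~$\R$.  By the Paley--Wiener theorem, its Fourier
  transform is supported in $[-L-1,L+1]$.  The operators $D_\theta$
  and~$D'$ have unit propagation speed and agree on $B(x_0,L+r+2)$.
  Therefore, $u(D_\theta)\chi_B=u(D')\chi_B$.  We have $u(0)=1$, and
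  $\abs{u(t)}\le1/\cosh(La)$ for real~$t$ with $\abs t\ge a$.  Thus
  \[
  \norm{\Pi_\theta\chi_B}
  =\norm{\Pi_\theta u(D_\theta)\chi_B}
  \le\norm{u(D')}\le2e^{-aL}.
  \]

  As in the proof of Theorem~\ref{the:powers}, there is $c'>0$ with
  $\abs{P(\theta)}\ge c'\theta^k$ for large~$L$.  Together
  with~\eqref{eq:index_vs_norm}, this yields
  \[
  c'(g-a)^k\,h(L+r+3)^{-k}\le4C_2e^{-2aL}
  \]
  for all large~$L$.  Hence $k\,\kappa(\Omega)\ge2a$.  Letting $a\to g$
  gives the first assertion.  The second is the special case of the
  signature operator with $k=n$.
\end{proof}

\end{document}
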